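\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fr{{\rm F}}

\begin{document}

\title{\bf A Simple Proof of the $r$-Best Theorem for\\ Weighted Independence Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Onn and Weismantel showed that, for a fixed set of possible weights, a
linear-optimization oracle for an independence system is enough to minimize any
function of the total weight in polynomial time, up to a constant number of
better objective values. We give a short proof of their theorem, including its
sharper guarantees for divisible weights and for two weights. The algorithm
extends each small set to a heaviest independent set and searches the subsets of
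the result. The analysis groups elements into bundles whose weight is the least
common multiple of the individual weights.
\end{abstract}

\section{Introduction}

Let $N:=\{1,\dots,n\}$. A nonempty family $S$ of subsets of $N$ is an
\emph{independence system} if it is closed under taking subsets, and its members
are called \emph{independent}. For $c\in\Z^n$ and $X\subseteq N$ write
$c(X):=\sum_{j\in X}c_j$. Fix a \emph{primitive} tuple $a=(a_1,\dots,a_p)$, that
is, distinct positive integers with greatest common divisor $1$. Our subject is
the following problem.

\vskip.2cm\noindent{\bf Nonlinear optimization over a weighted independence
system.} The input is an independence system $S$, a vector
$w\in\{a_1,\dots,a_p\}^n$ and a function $f:\Z\rightarrow\R$. The goal is to
minimize $f(w(X))$ over $X\in S$.

\vskip.2cm\noindent
Access to $S$ is through a \emph{linear-optimization oracle}, which answers a
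query $c\in\Z^n$ with an independent set maximizing $c(X)$. Access to $f$ is
through a \emph{comparison oracle}, which decides whether $f(s)\leq f(t)$. An
independent set $X^*$ is \emph{$r$-best} if the objective takes on $S$ at most
$r$ distinct values smaller than $f(w(X^*))$. The \emph{Frobenius number}
$\fr(a)$ is the largest integer that is not a nonnegative integer combination of
the $a_i$, with the convention $\fr(a):=0$ if some $a_i=1$.

Lee, Onn and Weismantel \cite{LOW} proved that exact minimization takes
exponentially many queries already for $a=(2,3)$. Their main result is the
following positive counterpart.

\begin{theorem}[Lee, Onn and Weismantel]\label{Main}
For each primitive tuple $a$ there are a constant $r(a)$ and an algorithm,
running in time polynomial in $n$, that returns an $r(a)$-best solution of every
instance of the above problem. In addition:
\begin{enumerate}
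\item If $a_1\mid a_2\mid\cdots\mid a_p$, then the solution returned is optimal.
\item If $p=2$, then the solution returned is $\fr(a)$-best.
\end{enumerate}
\end{theorem}

The proof in \cite{LOW}, see also the accounts in \cite{HKLW,Onn}, partitions $S$
into blocks and maximizes $w$ over each block. It then applies a saturation
theorem, which determines all subset sums of a multiset containing at least
$\max(a)$ copies of each of its weights. That theorem takes up much of the
paper, and the divisible case needs a second one, proved by double induction.
It is remarked in \cite{LOW} that saturation is much easier with $2\max(a)$
copies, and a short treatment for two weights appears in \cite{DR}. These
shorten one step of the argument and leave the others in place.

Our proof needs no blocks, no monoids and no saturation. Let
$L:={\rm lcm}(a_1,\dots,a_p)$. Every set consists of bundles of weight exactly
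$L$ and a remainder of weight less than $pL$. We guess the remainder of an
unknown independent set and ask the oracle for a heaviest independent set
containing it. The answer has almost as many bundles as the unknown set, so at
most $p-1$ values are lost in each residue class modulo $L$. This gives the
theorem with
\[
r(a)\ =\ (p-1)L\ ,
\]
which is below the general estimate $(2\max(a))^p$ of \cite{LOW}. Parts 1 and 2
come from a closer look at the remainder. The only result we quote is
Sylvester's formula $\fr(a_1,a_2)=a_1a_2-a_1-a_2$ for coprime $a_1,a_2\geq 2$
(see \cite{Ram}), and it serves only to identify the bound in Part 2.

Several ingredients are borrowed. Forcing elements into the oracle's answer by
large coefficients, and then searching the subsets of that answer, are both
from \cite{LOW}. Enumerating small partial solutions is a standard device, going
back at least to Sahni \cite{Sah}. Grouping by a common multiple is folklore, and
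the fact about divisible weights in Lemma \ref{remainder} is familiar from bin
packing \cite{CGJ}. What we believe to be new is the analysis by residue classes
in Lemma \ref{key} and \S\ref{Proof}.

\S\ref{Strategy} describes the algorithm, \S\ref{Bundles} introduces bundles, and
\S\ref{Proof} completes the proof of Theorem \ref{Main}. \S\ref{Refined} is a
supplement on which that proof does not depend: it derives, also briefly, the
refined constant given in \cite{LOW}. \S\ref{Discussion} contains closing remarks.

\section{A Partial Enumeration Strategy}\label{Strategy}

Throughout, $L$ is the least common multiple of the $a_i$, and the \emph{weight}
of a set $X$ is $w(X)$. The algorithm is as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf for} every $U\subseteq N$ with $w(U)<pL$, query the oracle of $S$ on
\[
c_j:=w(N)+1\quad(j\in U)\,,\qquad c_j:=w_j\quad(j\notin U)\,,
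\]
and let $Y_U$ be the answer;

\medskip
{\bf output} a set $X^*$ minimizing $f(w(X))$ over all subsets $X$ of all the $Y_U$.
\end{minipage}}
\end{center}

Call an integer \emph{attainable} if it is the weight of an independent set,
\emph{found} if it is the weight of a subset of some $Y_U$, and \emph{missed} if
it is attainable but not found. The output is independent, and any better
objective value is $f(t)$ for a missed $t$. So \emph{if at most $r$ values are
missed, then $X^*$ is $r$-best.}

\begin{lemma}\label{oracle}
The algorithm can be run in time polynomial in $n$. If $U$ is independent and
$w(U)<pL$, then $Y_U$ is a heaviest independent set containing $U$.
\end{lemma}

\begin{proof}
There are at most $(n+1)^{pL}$ sets $U$. The weight of a subset of $Y_U$ depends
only on how many elements of each weight it has, so it suffices to compare at most
$(n+1)^p$ subsets of each $Y_U$. If $X\not\supseteq U$, then
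$c(X)\leq(|U|-1)(w(N)+1)+w(N)<c(U)$. Hence $Y_U\supseteq U$ when $U$ is
independent, and on supersets of $U$ the functions $c$ and $w$ differ by a
constant.
\end{proof}

\section{Bundles and Remainders}\label{Bundles}

A \emph{bundle} is a set of weight exactly $L$, and a set is \emph{bundle-free}
if none of its subsets is a bundle. Removing bundles for as long as possible
splits any set into disjoint bundles and a bundle-free \emph{remainder}.

\begin{lemma}\label{remainder}
A bundle-free set $R$ has fewer than $L/a_i$ elements of weight $a_i$ for each
$i$, and hence $w(R)<pL$. If $a_1\mid a_2\mid\cdots\mid a_p$, then $w(R)<L$.
\end{lemma}

\begin{proof}
Any $L/a_i$ elements of weight $a_i$ form a bundle. In the divisible case, add up
the weights in $R$ from largest to smallest. Each weight divides both $L$ and
the sum of its predecessors, so the running total cannot pass $L$ without being
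equal to $L$ at some step.
\end{proof}

The next lemma is all that we need to know about the found values.

\begin{lemma}\label{key}
For every independent set $X$ there are an integer $z\equiv w(X)\pmod L$ and a
bundle-free set $R$ such that:
\begin{enumerate}
\item[\rm(i)] $w(X)\leq z+w(R)$;
\item[\rm(ii)] no value $t\leq z$ with $t\equiv z\pmod L$ is missed;
\item[\rm(iii)] $z+w(R')$ is found for every $R'\subseteq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a remainder of $X$. Then $U$ is independent, $w(U)<pL$ and
$w(U)\equiv w(X)\pmod L$. By Lemma \ref{oracle}, $Y_U\supseteq U$ and
$w(Y_U)\geq w(X)$. Split $Y_U\setminus U$ into $k$ bundles and a remainder $R$,
and put $z:=w(U)+kL$. Then $w(Y_U)=z+w(R)$, which gives (i). Deleting elements of
$R$ from $Y_U$ gives (iii).

For (ii), taking $U$ with some of the $k$ bundles shows that
$w(U),w(U)+L,\dots,z$ are all found. An attainable value below $w(U)$ is the
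weight of an independent set $V$ with $w(V)<pL$, and it is found because
$V\subseteq Y_V$.
\end{proof}

\section{Counting the Missed Values}\label{Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Consider a residue class modulo $L$ that contains an attainable value. Let $X$ be
a heaviest independent set with weight in this class, and take $z$ and $R$ from
Lemma \ref{key}. By (i) and (ii), every missed value $t$ in the class satisfies
\begin{equation}\label{window}
z\ <\ t\ \leq\ w(X)\ \leq\ z+w(R)\,,\qquad t\ \equiv\ w(X)\ \equiv\ z\pmod L\,.
\end{equation}
Since $w(R)<pL$, there are at most $p-1$ such values. So at most $(p-1)L$ values
are missed in all, which proves the first assertion.

\medskip\noindent\emph{Part 1.}
Here $w(R)<L$, so no $t$ satisfies (\ref{window}) and nothing is missed.

\medskip\noindent\emph{Part 2.}
By Part 1 we may assume that $a_1,a_2\geq 2$. Now $L=a_1a_2$ and $w(R)<2L$, so
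(\ref{window}) forces $t=w(X)=z+L$. Thus \emph{a missed value is the largest
attainable value of its class}. By Sylvester's formula, it is therefore enough to
exhibit $a_1+a_2$ classes containing no missed value.

Let $t$ be the largest missed value (if there is none, we are done), and let
$z=t-L$ and $R$ belong to its class. For nonempty $R'\subseteq R$, the value
$v:=z+w(R')$ is found by (iii), and $v+L>t$. A missed value congruent to $v$,
being the largest attainable one in the class, would be at least $v+L$, contrary
to the choice of $t$. So the class of $v$ contains no missed value.

It remains to count these classes. Let $R$ have $s_i-1$ elements of weight $a_i$.
Then $s_1\leq a_2$ and $s_2\leq a_1$ by Lemma \ref{remainder}. As $a_1$ and $a_2$
are coprime, the numbers $ia_1+ja_2$ with $0\leq i<s_1$ and $0\leq j<s_2$ are
distinct modulo $L$. So the nonempty sets $R'$ give $s_1s_2-1$ classes. Finally,
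$w(R)\geq L$ by (\ref{window}), and $w(R)\neq L$ because $R$ is not a bundle.
Hence
\[
0\ \leq\ (a_2-s_1)(a_1-s_2)\ =\ s_1s_2-a_1-a_2+L-w(R)\ \leq\ (s_1s_2-1)-(a_1+a_2)\,,
\]
as required.
\end{proof}

\begin{example}
For $a=(2,3)$ we have $L=6$, and a bundle-free set of weight above $6$ must have
weights $2,2,3$. If $t$ is the largest missed value, then $t-4$, $t-3$, $t-2$,
$t-1$ and $t+1$ are found. They rule out the other five classes, so $t$ is the
only missed value. By the lower bound of \cite{LOW}, no polynomial-time
algorithm can always avoid this one loss.
\end{example}

\section{The Refined Constant}\label{Refined}

Theorem \ref{Main} is now proved. In \cite[Theorem 6.2]{LOW} it is also stated
with a particular constant, which for some tuples is smaller than $(p-1)L$, and
the algorithm there makes only $O(n^{p\max(a)})$ queries to the oracle of $S$.
For completeness we show that these refinements do not need the saturation
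theorem either. Here we do use the blocks of \cite{LOW}.

Put $A:=\max(a)$. For nonempty $I\subseteq\{1,\dots,p\}$ let
$d_I:=\gcd(a_i:i\in I)$ and $a^I:=(a_i/d_I:i\in I)$. Let $\gamma_I$ be the number
of positive integers that are not nonnegative integer combinations of the entries
of $a^I$, so that $\gamma_I\leq\fr(a^I)$. In this notation, the constant of
\cite{LOW} is $\sum_{I\neq\emptyset}A^{p-|I|}\,\fr(a^I)$.

\begin{proposition}\label{refined}
A $\big(\sum_{I\neq\emptyset}A^{p-|I|}\gamma_I\big)$-best solution can be
computed in polynomial time with $O(n^{pA})$ queries to the oracle of $S$.
\end{proposition}

The sum is $0$ in the divisible case and at most $\fr(a)$ for $p=2$, so this
algorithm also satisfies Parts 1 and 2 of Theorem \ref{Main}.

\begin{proof}
For every $U\subseteq N$ with $|U|\leq pA$ and every $I\subseteq\{1,\dots,p\}$,
make the query of \S\ref{Strategy} with $c_j$ set to $0$ outside $U\cup N_I$,
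where $N_I:=\{j:w_j=a_i\mbox{ for some }i\in I\}$. Intersect the answer with
$U\cup N_I$ and call the result $Y_{U,I}$. As in Lemma \ref{oracle}, for
independent $U$ this is a heaviest independent set between $U$ and $U\cup N_I$.
Search the subsets of these sets as before, and use the word \emph{found}
accordingly.

The \emph{profile} of a set is the tuple $\mu$ in which $\mu_i$ is the minimum of
$A$ and the number of its elements of weight $a_i$. Fix the profile $\mu$ of some
independent set and let $I:=\{i:\mu_i=A\}$. At most $A^{p-|I|}$ profiles share
this $I$. Let $X$ be a heaviest independent set with profile $\mu$, let
$U\subseteq X$ have exactly $\mu_i$ elements of each weight $a_i$, and let
$Y:=Y_{U,I}$. The weight $t$ of any independent set with profile $\mu$ satisfies
$w(U)\leq t\leq w(X)\leq w(Y)$. If $I=\emptyset$, then $t=w(U)$ is found.
Otherwise $t\equiv w(U)\equiv w(Y)\pmod{d_I}$. So, for all but at most $\gamma_I$
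such $t$, the \emph{excess} $w(Y)-t$ lies in the set $M$ of nonnegative integer
combinations of the $a_i$, $i\in I$. It suffices to show that $t$ is then found.

Let $m:=\min\{a_i:i\in I\}$. We first recall the classical fact that $M$ contains
every multiple $e$ of $d_I$ with $e\geq(m-1)A$. By B\'ezout's identity, $e$ is
congruent modulo $m$ to a sum of terms $a_i$, $i\in I$. A shortest such sum has
fewer than $m$ terms, since otherwise two of its partial sums (counting the empty
one) agree modulo $m$ and the terms between them can be dropped. This sum is thus
at most $e$, and adding copies of $m$ yields $e$.

Now, while the excess is at least $mA$, delete from $Y$ an element outside $U$.
There is one because $t\geq w(U)$. The excess remains a multiple of $d_I$ and at
least $(m-1)A$, so it remains in $M$. When we stop, the excess is a member of $M$
below $mA$, and hence a sum of fewer than $A$ terms $a_i$, $i\in I$. The set $U$
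has $A$ elements of each of these weights. Deleting the corresponding elements
leaves a set of weight $t$.
\end{proof}

\section{Discussion}\label{Discussion}

The bundle argument treats the general and the divisible case in the same way:
at most $\lfloor\rho/L\rfloor$ values are missed in each class, where $\rho$ is
the largest weight of a bundle-free set. Primitivity is used only in the count
for two weights. The price of this simplicity is the exponent $pL$ in the number
of queries, which Proposition \ref{refined} brings back to $p\max(a)$.

Nothing similar can work for two weight vectors, where even a constant number of
missed values is out of reach in polynomial time \cite{LOW2}. For a single weight
vector, our argument does not decide the question raised in \cite{LOW} of which
tuples $a$ admit exact optimization in polynomial time.

\end{document}
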